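\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{{\bf Newton polytope and saddle points}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about the real critical points of real polynomials of large
degree, and how they can be distributed among the Morse indices. Our main
concern is the number of saddle points in three variables. We begin with the
simplest examples.

In one variable, the Chebyshev polynomial $T_d$ has $d-1$ real critical points,
alternately minima and maxima. In $n$ variables, B\'ezout's theorem allows at
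most $(d-1)^n$ nondegenerate critical points, and
\[
T_d(x_1)+\cdots+T_d(x_n)
\]
has that many. Its indices follow the binomial law. For $n=3$, about $3/4$ of
the critical points are saddles, $1/8$ are minima and $1/8$ are maxima. One
would like to know how far these proportions can be pushed. For the maxima this
is a question of Arnold \cite{A}. For two variables, see \cite{DK} and the work
of Shustin \cite{Sh}, which gives an asymptotically complete answer.

In the plane, the Poincar\'e--Hopf theorem limits the number of saddles to
about half of the B\'ezout number. In three variables this obstruction
disappears, since saddles of index 1 and of index 2 count with opposite signs.
Let $S(d)$ be the largest number of nondegenerate saddle points of a real
polynomial of degree at most $d$ in three variables. Itenberg and Shustin
\cite{IS} constructed polynomials with $\frac{31}{36}d^3+O(d^2)$ saddles. To our
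knowledge this has remained the best lower bound, and the leading term of
$S(d)$ has been unknown. We determine it in theorem \ref{saddle}:
\textsf{asymptotically, the whole B\'ezout number can be realized by saddle
points,}
\[
S(d)=(1-o(1))\,d^3 .
\]

Our tool is the localization near the large complex limit that Ruan \cite{R}
used to describe the moment map images of curves. When the coefficients of a
polynomial are scaled by $\delta^{\nu(m)}$, with $\nu$ convex and $\delta$
small, the polynomial is governed at each scale by one cell of a subdivision of
its Newton polytope. In \cite{R} the local model on a cell is a line. Our local
model is a pencil of conics with an exponential weight (section 2). We localize
its numerator and denominator with the same $\nu$, so that one monomial factor
supplies the weight on all the cells at once. A third variable then runs
through the resulting pencil many times, always in the same direction
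(section 4). Section 3 turns the vertical tangencies of the surface obtained in
this way into critical points of a polynomial.

The same framework gives new bounds on local extrema (section 5). Let $E_n(d)$
and $M_n(d)$ be the largest numbers of nondegenerate local extrema and of
nondegenerate local minima in $n$ variables and degree at most $d$. Theorem
\ref{extrema} states that, for fixed $n$ and $d\to\infty$,
\[
E_3(d)\ge\Bigl(\tfrac5{12}-o(1)\Bigr)d^3,\qquad
M_n(d)\ge\Bigl(\tfrac12\bigl(\tfrac45\bigr)^{n-1}-o(1)\Bigr)d^n .
\]
The best earlier constant that we know for $E_3$ is $3/8$, which comes from the
surfaces with many components of Bihan \cite{Bi} and Brugall\'e \cite{Br}. For
$M_n$, sums of Shustin's polynomials in separate variables give the constant
$2^{-\lceil n/2\rceil}$. The upper bound from Morse theory is $1/2$. We do not
reach it for $n\ge3$, so Arnold's question remains open in these dimensions.

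\medskip
\noindent{\bf Note on the literature:} As Ruan points out, the localization
technique is closely related to Viro's patchworking \cite{V}. Its use for gluing
critical points is due to Shustin \cite{Sh}, and lemma \ref{glue} is a simple
case of his method. The comparison of critical points of a polynomial with
those of a coordinate on a hypersurface is in the spirit of \cite{IS}. That
paper and the recent one of Demory \cite{De} study polynomials glued from
simplices, and prove upper bounds within such classes. Proposition \ref{plane}
is a version of Shustin's planar result, and we prove it only because we need
this particular form. Perturbing a square, as in section 5.2, goes back to
Wiman. It was used recursively for Betti numbers by Bihan \cite{Bi} and Arnal
\cite{Ar}, and proposition \ref{rec} is modelled on their recursions. We believe
that the construction in sections 2 and 4 is new.

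\medskip
\noindent{\bf Notion of convergence:} Limits of functions are locally uniform
together with all derivatives, away from the poles of the limit. A
nondegenerate critical point of the limit therefore gives a nearby
nondegenerate critical point of the same index. A vector in $\Z^n$ is called
even if all its coordinates are even.

\section{The construction for a pencil of conics}

Everything in section 4 will be assembled from the rational function
\[
R(x,y)=\frac{3xy-x-y}{xy-1}=3+\frac{3-x-y}{xy-1}.
\]
We only consider critical points of a quotient at which the denominator does
not vanish. A critical point is called {\bf admissible} if it is nondegenerate
and is not a local maximum.

\begin{lm}\label{model}
The function $f=e^{3(x+y)}R(x,y)$ has six admissible critical points.
\end{lm}
\pf Put $t=x+y$ and $p=xy$. Then $f=\Phi(t,p)$, where
\[
\Phi=e^{3t}\Bigl(3+\frac{3-t}{p-1}\Bigr),\qquad
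\Phi_p=-e^{3t}\frac{3-t}{(p-1)^2}.
\]
Away from the diagonal $x=y$, the pair $(t,p)$ is a local coordinate system.
The point $t=3$, $p=10/9$ is critical for $\Phi$. It is a nondegenerate saddle,
because $\Phi_{pp}=0$ and $\Phi_{pt}\ne0$ there. Since $t^2>4p$, it gives two
real points $(x,y)$.

On the diagonal,
\[
\frac{d}{dx}f(x,x)=\frac{2e^{6x}H(x)}{(x^2-1)^2},\qquad
H(x)=3x(3x-2)(x^2-1)+x^2-3x+1 .
\]
At $x=-1,-\frac12,0,1,\frac32$ the quartic $H$ has the signs $+,-,+,-,+$. So it
has four simple roots in $(-1,\frac32)$, none equal to 1. With $\xi=(x-y)/2$ we
have $p=t^2/4-\xi^2$, and $f$ is even in $\xi$. Each root therefore gives a
critical point of $f$, at which $f_{t\xi}=0$ and $f_{tt}\ne0$. Moreover $t<3$
there, so $f_{\xi\xi}=-2\Phi_p>0$. These four points are admissible.
\done

Next we repeat the example $K$ times in each direction, and replace the
exponential by a monomial.

\begin{lm}\label{repeat}
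For every $K\ge1$ there are an integer $N>0$ and real polynomials $P_K,Q_K$, of
degree at most $K$ in each variable, such that $x^Ny^NP_K/Q_K$ has at least
$6K^2$ admissible critical points with $x,y>0$.
\end{lm}
\pf For large $T$, let $\lambda(x)=\prod_{i=1}^K(x-iT)$ and
$u=\lambda/\lambda'$. Since $1/u=\sum_i1/(x-iT)$, we have $u(iT+s)\to s$ as
$T\to\infty$. Consider
\[
f_K(x,y)=e^{3(x+y)}R(u(x),u(y)).
\]
After a translation by $(iT,jT)$ and division by a positive constant, $f_K$
converges to $f$. Fix $T$ so large that $f_K$ has $6K^2$ admissible critical
points. Multiplying the numerator and the denominator of $R(u(x),u(y))$ by
$\lambda'(x)\lambda'(y)$ turns them into polynomials of degree at most $K$ in
each variable. The new denominator is nonzero at these points.

Now introduce the coordinates $X=1+3x/N$ and $Y=1+3y/N$. This change preserves
the degrees, and $X^NY^N\to e^{3(x+y)}$ as $N\to\infty$. For large $N$, the
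function $X^NY^NR(u(x),u(y))$ has the required critical points, all close to
$X=Y=1$.
\done

\section{Newton polytope and folds}

Let $\nu$ be a function on a finite set ${\cal A}\subset\Z^n$, and consider
\[
G^\delta(x)=\sum_{m\in{\cal A}}c_m\delta^{\nu(m)}x^m,\qquad \delta>0 .
\]
Suppose that $\ell_0+\langle b,m\rangle\le\nu(m)$ on ${\cal A}$, with equality
exactly on a subset ${\cal B}$. We call ${\cal B}$ a cell with slope $b$. At the
large complex limit $\delta\to0$,
\begin{equation}\label{loc}
\delta^{-\ell_0}\,G^\delta(\delta^{-b_1}\xi_1,\dots,\delta^{-b_n}\xi_n)
\longrightarrow\sum_{m\in{\cal B}}c_m\xi^m .
\end{equation}
If $\xi$ stays in a compact subset of $(\R^*)^n$ and $\delta$ is small,
different slopes give different points $x$. This is the only form of
localization that we need.

Fix a vector $w$ with positive entries, and define the height function
\[
h_w=\sum_iw_i\log|x_i|
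\]
on $(\R^*)^n$. A {\bf fold} of a polynomial $G$ is a point of $(\R^*)^n$ where
$G=0$, $dG\ne0$, and the restriction of $h_w$ to $\{G=0\}$ has a nondegenerate
critical point. At a fold,
\[
dh_w=\beta\,dG,\qquad\beta\ne0 .
\]
A fold is a {\bf peak} if it is a local maximum of this restriction. For $n=1$,
every simple nonzero root is a peak. A peak is {\bf negative} if $\beta>0$, that
is, if $G$ is negative just below it.

Folds and their types persist under small perturbations of $G$ and $h_w$, by
the implicit function theorem. They are also preserved by positive rescalings
of the variables, and by multiplying $G$ by a positive function, such as an even
monomial.

Cutting each coordinate axis at finitely many half-integers divides $\Z^n$ into
boxes.

\begin{lm}\label{glue}
For finitely many boxes $B$, let $G_B$ be a polynomial with exponents in $B$.
Then there is a polynomial $G$, with exponents in the union of these boxes, with
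the following property. The nondegenerate critical points of the $G_B$ in
$(\R^*)^n$ give distinct such points of $G$ of the same index, and the folds of
the $G_B$ give distinct folds of $G$ of the same type.
\end{lm}
\pf Take for $c_m$ the coefficients of the $G_B$, and put
\begin{equation}\label{weight}
\nu(m)=\sum_{i=1}^n\sum_r\max(0,m_i-r),
\end{equation}
where $r$ runs over the cuts on the $i$-th axis. Each box is a cell, and the
slopes are distinct. By (\ref{loc}), $G=G^\delta$ works for small $\delta$.
\done

For even $L$, let $\cP_L$ be the space of real polynomials of degree less than
$L$ in each of the $n$ variables. Define
\[
e_n(w)=\sup\Bigl\{\frac{\#\{\mbox{peaks of }G\}}{n!\,L^n}\ :\
L\mbox{ even},\ G\in\cP_L\Bigr\},\qquad e_n=\inf_we_n(w).
\]
Define $\mu_n$ in the same way using negative peaks, and $\sigma_n$ using folds
that are not peaks. We show that these densities control the critical points of
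polynomials of large degree.

\begin{lm}\label{crit}
Let $p$ be a fold of $G$ for the vector $w$. For all $w'$ close to $w$ and all
large $N$, the function $e^{Nh_{w'}}G$ has a nondegenerate critical point close
to $p$. It is a local extremum exactly when $p$ is a peak, and a local minimum
exactly when $p$ is a negative peak.
\end{lm}
\pf Use the local coordinates $t=h_{w'}$ and
$s=(\log|x_2|,\dots,\log|x_n|)$. For $w'=w$ we have $G=0$, $G_s=0$ and
$G_t=1/\beta$ at $p$. The hypersurface is then a graph $t=t(s)$, with Hessian
$-G_{ss}/G_t$ at $p$. So $G_{ss}$ is invertible, and $p$ is a peak exactly when
$G_tG_{ss}$ is positive definite.

The critical points of $e^{Nt}G$ are the solutions of
\[
G+G_t/N=0,\qquad G_s=0 .
\]
For $1/N=0$ and $w'=w$, the Jacobian of this system at $p$ is
$G_t\det G_{ss}\ne0$. The implicit function theorem, with parameters $1/N$ and
$w'$, gives a solution near $p$. At this solution the Hessian of $e^{Nt}G$ is
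\[
e^{Nt}\begin{pmatrix}NG_t+G_{tt}&G_{ts}\\ G_{st}&G_{ss}\end{pmatrix}.
\]
For large $N$ it has the signature of $G_t\oplus G_{ss}$. The claims follow.
\done

\begin{theorem}\label{transfer}
As $d\to\infty$,
\[
\liminf\frac{S(d)}{d^3}\ge\sigma_3,\qquad
\liminf\frac{E_n(d)}{d^n}\ge e_n,\qquad
\liminf\frac{M_n(d)}{d^n}\ge\mu_n .
\]
\end{theorem}
\pf We treat the minima. The other two cases are identical. Fix $c<\mu_n$ and a
small $\theta>0$, and let
\[
W=\{w\ :\ w_i\ge\theta,\ w_1+\cdots+w_n\le1\}.
\]
For each $w\in W$, choose an even $L_w$ and $G_w\in\cP_{L_w}$ with more than
$c\,n!\,L_w^n$ negative peaks. If $a$ is an even vector with positive entries,
then $x^a=e^{dh_{a/d}}$. By lemma \ref{crit}, $w$ has a neighborhood $U_w$ with
the following property: for large $d$ and even $a\in dU_w$, the polynomial
$x^aG_w$ has more than $c\,n!\,L_w^n$ nondegenerate minima in $(\R^*)^n$.

Cover $W$ by finitely many $U_w$. Choose a grid of cubes so fine that each cube
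$Q\subset W$ of the grid lies in one of these $U_w$, and these cubes cover $W$
up to volume $\theta$.

Fix such a cube $Q\subset U_w$. Up to a boundary layer of bounded width, we can
fill $dQ$ with a grid of boxes $a+\{0,\dots,L_w-1\}^n$, with $a$ even. We keep
these boxes at distance at least 1 from the boundary of $dQ$. Apply lemma
\ref{glue} to the polynomials $x^aG_w$. We get a polynomial with exponents in
$dQ$ that has at least $(c\,n!-o(1))\,{\rm vol}(dQ)$ nondegenerate minima in
$(\R^*)^n$.

Apply lemma \ref{glue} once more, to the polynomials obtained for the different
$Q$. The result has degree at most $d$, and has at least
\[
(c\,n!-o(1))\,({\rm vol}(W)-\theta)\,d^n
\]
nondegenerate minima. Since ${\rm vol}(W)\to1/n!$ as $\theta\to0$, the theorem
follows.
\done

\noindent{\bf Remark:} By B\'ezout's theorem, $e_n$ and $\mu_n$ are at most 1.
Also, applying lemma \ref{glue} to translates of one polynomial by even
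monomials shows that the densities are approached for all large sizes. Thus,
for each $w$, as $L\to\infty$ through even integers, there are polynomials in
$\cP_L$ with at least $(e_n-o(1))\,n!\,L^n$ peaks. The same holds for $\mu_n$
and negative peaks.

\section{Saddle points in three variables}

The exponent $N$ in lemma \ref{repeat} may be much larger than $K$, so the
function constructed there has few critical points for its degree. Localization
removes this defect, since many cells can share the same monomial.

\begin{prop}\label{pencil}
For every $\theta>0$ there are arbitrarily large even $L$, and real polynomials
$P,Q$ of degree less than $L$ in each of two variables, such that $P/Q$ has at
least $(6-\theta)L^2$ admissible critical points.
\end{prop}
\pf Take $P_K,Q_K,N$ from lemma \ref{repeat}. Divide the square
$\{0,\dots,J(K+1)-1\}^2$ into $J^2$ boxes of side $K+1$, and let $\nu$ be the
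function (\ref{weight}) for this division. On the box with lowest corner $a$,
prescribe the polynomials
\[
x^{a_1}y^{a_2}P_K\qquad\mbox{and}\qquad x^{a_1}y^{a_2}Q_K .
\]
Let $P^\delta$ and $Q^\delta$ be the two families formed from these
coefficients and the same $\nu$.

Rescale the variables according to the slope of one box. In the quotient
$P^\delta/Q^\delta$, the constant $\delta^{-\ell_0}$ of (\ref{loc}) and the
monomial $x^{a_1}y^{a_2}$ both cancel. The rescaling multiplies $x^Ny^N$ by a
positive constant. Up to positive constants, we therefore have
\[
x^Ny^N\,\frac{P^\delta}{Q^\delta}\longrightarrow x^Ny^N\,\frac{P_K}{Q_K}
\]
at each of the $J^2$ scales. For small $\delta$, the polynomials
$P=x^Ny^NP^\delta$ and $Q=Q^\delta$ give at least $6K^2J^2$ admissible critical
points.

Their degrees in each variable are less than $J(K+1)+N$. Let $L$ be this number,
rounded up to an even integer. As $J\to\infty$,
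\[
\frac{6K^2J^2}{L^2}\longrightarrow\frac{6K^2}{(K+1)^2}.
\]
It remains to choose $K$ large, and then $J$ large.
\done

\begin{theorem}\label{saddle}
$S(d)=(1-o(1))\,d^3$ as $d\to\infty$.
\end{theorem}
\pf B\'ezout's theorem gives $S(d)\le(d-1)^3$. By theorem \ref{transfer}, it is
enough to prove that $\sigma_3\ge1$.

Take $L,P,Q$ from proposition \ref{pencil}, and put
\[
\rho(z)=\sum_{j=1}^{L-1}\frac1{j-z},\qquad
G(x,y,z)=\bigl(P(x,y)-\rho(z)Q(x,y)\bigr)\prod_{j=1}^{L-1}(z-j).
\]
Then $G\in\cP_L$. On each of the $L-2$ intervals $(j,j+1)$, with
$1\le j\le L-2$, we have $\rho'>0$, and $\rho$ maps the interval onto $\R$. Call
the inverse map $\zeta_j$. Over the set $Q\ne0$, the surface $G=0$ contains the
disjoint graphs
\[
z=\zeta_j\bigl(P(x,y)/Q(x,y)\bigr),\qquad 1\le j\le L-2,
\]
and $G_z\ne0$ on them. Every $\zeta_j$ has positive derivative. So each
admissible critical point of $P/Q$ gives $L-2$ nondegenerate critical points of
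$z$ on the surface. All have $z>0$, and none is a local maximum.

Let $w$ be any vector with positive entries. Regard $G$ as a polynomial in
\[
X=1+\eta x,\qquad Y=1+\eta y,\qquad z,
\]
where $\eta>0$ is small. It still belongs to $\cP_L$. The height function in
these variables is
\[
h_w=w_1\log|1+\eta x|+w_2\log|1+\eta y|+w_3\log|z| .
\]
As a function of $(x,y,z)$, it converges to $w_3\log|z|$ when $\eta\to0$. For
small $\eta$, each of the critical points just found therefore gives a fold
that is not a peak. Hence
\[
\sigma_3(w)\ge\frac{(6-\theta)L^2(L-2)}{6L^3}.
\]
Here $\theta$ is arbitrarily small and $L$ is arbitrarily large, so
$\sigma_3\ge1$.
\done

\noindent{\bf Remark:} Changing the sign of the polynomial exchanges the indices
1 and 2. So there are polynomials with $(\frac12-o(1))d^3$ critical points of
either prescribed index. This is also sharp, because the sum of the
Poincar\'e--Hopf indices of a generic gradient field of degree $d-1$ in $\R^3$
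is $O(d^2)$ \cite{Kh}.

\medskip
\noindent{\bf Remark:} Adding $T_d(x_4)+\cdots+T_d(x_n)$ shows that
$(1-o(1))d^n$ nondegenerate saddles occur in every dimension $n\ge3$.

\section{Peaks and local extrema}

By theorem \ref{transfer}, lower bounds for $E_n(d)$ and $M_n(d)$ follow from
lower bounds for $e_n$ and $\mu_n$. In one variable, a polynomial with $L-1$
simple positive roots gives
\[
e_1\ge1,\qquad\mu_1\ge\tfrac12 .
\]
We first deal with two variables, and then raise the dimension.

\subsection{The plane case}

\begin{prop}\label{plane}
$e_2\ge\mu_2\ge\frac12$.
\end{prop}
\pf Fix $w$. On the lattice of exponents use the coordinates
$(i,j)=(m_1+2m_2,m_2)$. This change preserves evenness. In the new coordinates,
$w$ points to the right and has slope strictly between 0 and $\frac12$.

We construct a triangulation of a large bounded region containing the square
$\{0,\dots,L-1\}^2$ of exponents. Let $\tau(j)$ equal 0 for $j\equiv1\pmod4$ and
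$-1$ for $j\equiv3\pmod4$, and be affine between consecutive odd integers. The
lines ``$j$ is an odd integer'' and the broken lines $i-\tau(j)\in2\Z$ cut the
plane into parallelograms. On a bounded region, and for large $C$, these are
the domains of linearity of the convex function
\[
\psi_0(i-\tau(j))+C\psi_1(j).
\]
Here $\psi_0$ and $\psi_1$ are the piecewise linear interpolations of the
square function at the even and at the odd integers, respectively.

Each parallelogram has two interior lattice points, an even point $v$ and the
point $v+(1,0)$. Lower the convex function slightly at each point $v+(1,0)$ in
turn, and then at each remaining lattice point that is not yet a vertex. Each
step cones the cells containing that point from the point. We end with a convex
function $\nu$ whose cells are triangles of area $\frac12$, with edge directions
among
\[
(1,0),\quad(0,1),\quad(1,\pm1),\quad(1,\pm2),\quad(2,\pm1).
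\]
None of these is parallel to $w$. Each even point $v$ belongs to exactly three
triangles. Their union is the triangle $\Delta_v$ with vertices
\[
v+(1,0),\qquad v+(0,\epsilon),\qquad v+(-1,-\epsilon),
\]
where $\epsilon=\pm1$ depends on $v$. Since the slope of $w$ lies in
$(0,\frac12)$, no ray in the direction $w$ from a vertex of $\Delta_v$ enters
$\Delta_v$.

Now let $G^\delta=-\sum\delta^{\nu(m)}x^m$, where the sum is over the square of
exponents. For a lattice point $m^0$, let $m^0,m^1,m^2$ be the vertices of the
triangle entered by the ray from $m^0$ in the direction $w$. Different points
$m^0$ give different triangles, and $L^2-O(L)$ of these triangles lie in the
square. We claim that the trinomial of each has a negative peak.

Write $w=\lambda_1(m^1-m^0)+\lambda_2(m^2-m^0)$, with $\lambda_1,\lambda_2>0$.
The functions $\xi_r=-x^{m^r-m^0}$, for $r=1,2$, are coordinates on $(\R^*)^2$.
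The trinomial and the height are
\[
x^{m^0}(\xi_1+\xi_2-1),\qquad h_w=\lambda_1\log|\xi_1|+\lambda_2\log|\xi_2| .
\]
There is a peak at $\xi_r=\lambda_r/(\lambda_1+\lambda_2)$. It is negative if
$x^{m^0}>0$ there, which is clear when $m^0$ is even.

Suppose that $m^0$ is not even. Then neither is $m^1$ or $m^2$, by the property
of $\Delta_v$. The three vertices are distinct modulo 2, so their sum is even.
Hence
\[
x^{3m^0}\xi_1\xi_2=x^{m^0+m^1+m^2}>0,
\]
and again $x^{m^0}>0$. This proves the claim.

By (\ref{loc}), $G^\delta\in\cP_L$ has at least $L^2-O(L)$ negative peaks for
small $\delta$. Thus $\mu_2(w)\ge\frac12$.
\done

\subsection{The general case}

We look for peaks of $A^2+\epsilon D$, where $\epsilon>0$ is small. A point of
$(\R^*)^n$ is a {\bf corner} of the pair $(A,D)$ if the following hold there:
\begin{itemize}
\item $A=D=0$, and $dA,dD$ are independent;
\item $h_w$ has a nondegenerate local maximum on $\{A=D=0\}$;
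\item $dh_w=\alpha\,dA+\beta\,dD$ with $\beta>0$.
\end{itemize}
Like folds, corners persist under small perturbations.

\begin{lm}\label{square}
Let $F=A^2+\epsilon D$, with $\epsilon>0$ sufficiently small.

{\rm(a)} Near a peak of $A$ at which $D<0$, there are two peaks of $F$, and one
of them is negative.

{\rm(b)} Near a corner of $(A,D)$, there is a negative peak of $F$.
\end{lm}
\pf In case (a), write
$F=(A-\sqrt{-\epsilon D})(A+\sqrt{-\epsilon D})$. Both factors are small
perturbations of $A$, so each has a peak, and their multipliers $\beta$ have
the same sign. The second factor is positive at the peak of the first, and the
first is negative at the peak of the second. So the two multipliers for $F$
have opposite signs.

In case (b), complete $A,D$ to local coordinates $(A,D,s)$ centered at the
corner. The hypersurface $F=0$ is smooth, and is parametrized by
\[
(a,s)\longmapsto(\sqrt\epsilon\,a,\,-a^2,\,s).
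\]
As $\epsilon\to0$, the height on it converges to $h_w(0,-a^2,s)$. This function
has a nondegenerate maximum at the origin, because $\beta>0$. So $F$ has a peak
near the corner. At this peak, $dh_w=\beta'(2A\,dA+\epsilon\,dD)$ for some
$\beta'$. Then $\epsilon\beta'=\partial h_w/\partial D>0$, and the peak is
negative.
\done

\begin{prop}\label{rec}
For $n\ge2$, put $s_n=\sum_{j=1}^{n-1}2^{-j}e_j\mu_{n-j}$. Then
\[
e_n\ge s_n+2^{1-n}e_n,\qquad\mu_n\ge s_n+2^{-n}e_n .
\]
\end{prop}
\pf Fix $w$ and a large even $L$. For a nonempty subset
$I\subset\{1,\dots,n\}$ with $j$ elements, use the remark at the end of section
3 to choose two polynomials:
\begin{itemize}
\item $A_I\in\cP_L$ in the variables $x_i$, $i\in I$, with at least
$(e_j-o(1))\,j!\,L^j$ peaks;
\item $D_I\in\cP_{2L}$ in the remaining variables, with at least
$(\mu_{n-j}-o(1))\,(n-j)!\,(2L)^{n-j}$ negative peaks.
\end{itemize}
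The heights are given by the corresponding entries of $w$. When $j=n$, we take
$D_I=-1$. Define
\[
A=\sum_I A_I(x)\prod_{i\notin I}\delta x_i^L,\qquad
D=\sum_I\delta^{|I|}D_I(\delta^2x)\prod_{i\notin I}(\delta^2x_i)^2 .
\]
Then $A^2+\epsilon D\in\cP_{2L+2}$.

Fix $I$, and substitute $x_i=\xi_i$ for $i\in I$ and $x_i=\delta^{-2}\xi_i$ for
$i\notin I$. We claim that, as $\delta\to0$,
\begin{equation}\label{faces}
\delta^{(2L-1)(n-|I|)}A\longrightarrow A_I(\xi)\prod_{i\notin I}\xi_i^L,\qquad
\delta^{-|I|}D\longrightarrow D_I(\xi)\prod_{i\notin I}\xi_i^2 .
\end{equation}
To see this, compare the summand of another subset $I'$ with that of $I$, one
variable at a time. An index in $I\setminus I'$ contributes a relative factor
$O(\delta)$ in $A$ and $O(\delta^3)$ in $D$. An index in $I'\setminus I$
contributes $O(\delta)$ in both. The other indices contribute $O(1)$. This
proves (\ref{faces}).

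If $|I|<n$, a peak of $A_I$ and a negative peak of $D_I$ together form a corner
of the limiting pair in (\ref{faces}). Indeed, they involve complementary sets
of variables, $h_w$ is the sum of the two heights, and the monomial factors are
positive. For small $\delta$, we obtain corners of $(A,D)$, and those for
different $I$ lie at different scales. Their number is at least
\[
\sum_{j=1}^{n-1}\binom nj\,e_j\,j!\,L^j\,\mu_{n-j}\,(n-j)!\,(2L)^{n-j}-o(L^n)
=(s_n-o(1))\,n!\,(2L)^n .
\]
The subset with $|I|=n$ gives at least $(2^{-n}e_n-o(1))\,n!\,(2L)^n$ peaks of
$A$ at which $D<0$.

Fix such a $\delta$, and apply lemma \ref{square} to all these points. Divide
the resulting numbers of peaks and of negative peaks by $n!\,(2L+2)^n$, and let
$L\to\infty$. Taking the infimum over $w$ gives the two inequalities.
\done

\begin{theorem}\label{extrema}
As $d\to\infty$,
\[
E_3(d)\ge\Bigl(\frac5{12}-o(1)\Bigr)d^3,\qquad
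M_3(d)\ge\Bigl(\frac{35}{96}-o(1)\Bigr)d^3,
\]
and, for every fixed $n\ge1$,
\[
M_n(d)\ge\Bigl(\frac12\Bigl(\frac45\Bigr)^{n-1}-o(1)\Bigr)d^n .
\]
\end{theorem}
\pf Proposition \ref{plane} and the bounds in one variable give
$s_3\ge\frac14+\frac1{16}=\frac5{16}$. Since $e_3$ is finite, proposition
\ref{rec} gives
\[
e_3\ge\tfrac43s_3\ge\tfrac5{12},\qquad
\mu_3\ge\tfrac5{16}+\tfrac5{96}=\tfrac{35}{96}.
\]
Continuing in the same way, and rounding down, we obtain the lower bounds
\[
\begin{array}{c|cccccc}
n&1&2&3&4&5&6\\ \hline
e_n&1&0.5&0.416&0.309&0.240&0.190\\
\mu_n&0.5&0.5&0.364&0.289&0.233&0.187
\end{array}
\]
The table shows that $\mu_n\ge\frac12(\frac45)^{n-1}$ for $n\le6$, and that
$\sum_{j=1}^6(\frac58)^je_j>1.003$. For $n\ge7$, induction then gives
\[
\mu_n\ge\sum_{j=1}^62^{-j}e_j\mu_{n-j}
\ge\frac12\Bigl(\frac45\Bigr)^{n-1}\sum_{j=1}^6\Bigl(\frac58\Bigr)^je_j
\ge\frac12\Bigl(\frac45\Bigr)^{n-1}.
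\]
Theorem \ref{transfer} completes the proof.
\done

\noindent{\bf Remark:} For $E_3$, the gap between $\frac5{12}$ and the upper
bound $\frac12$ comes entirely from the term $j=2$ of $s_3$. It describes the
product of a plane curve with a line, on which only a quarter of the folds are
peaks. We do not know whether this loss can be avoided.

\end{document}
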